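\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
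\setlist[enumerate]{label=\textup{(\arabic*)}}

\begin{document}

\title[Gelfand--Tsetlin systems on adjoint orbits]{Gelfand--Tsetlin systems on adjoint orbits\\ of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. The Casimir functions of a chain of reductive subalgebras of $\g$ Poisson commute, and for $\mathfrak{sl}_n$ and $\so_n$ the classical chain is known to give a completely integrable system on every adjoint orbit. For all the remaining $\g$, we determine the orbits on which some chain gives a completely integrable system. In types $\mathsf G_2$, $\mathsf F_4$, $\mathsf E_6$ these are the orbits of dimension at most $10$, $40$, $50$, respectively. In types $\mathsf E_7$, $\mathsf E_8$ they are the spherical orbits. In $\spp_{2n}$ they are the orbits whose nilpotent limit has square zero or rank at most~$4$, with one more nilpotent limit allowed in $\spp_8$. As consequences, we find all coadjoint orbits of compact groups and all compact symmetric spaces to which Thimm's method applies, and all rays of highest weights along which Gelfand--Tsetlin bases exist.
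\end{abstract}

\maketitle

\section{Introduction}

A standard way to produce commuting Hamiltonians, due to Thimm~\cite{Thi}, starts from a chain of reductive Lie algebras
\[
\g=\g_0\supset\g_1\supset\ldots\supset\g_m=0 .
\]
The invariant polynomials of all the $\g_i$ generate a Poisson commutative algebra of functions on $\g^*\simeq\g$. Its restriction to an adjoint orbit $O$ contains at most $\frac12\dim O$ independent functions. When this bound is attained, we obtain a completely integrable system on $O$, called a \textit{Gelfand--Tsetlin system}. We say that $O$ is a \textit{Gelfand--Tsetlin orbit} if this happens for at least one chain.

The construction has a counterpart in representation theory. If each step of the chain gives a multiplicity free restriction, then iterated branching splits an irreducible representation of $\g$ into lines. For the chains of general linear and orthogonal Lie algebras, these lines are spanned by the basis vectors of Gelfand and Tsetlin.

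The problem of finding the range of Thimm's method goes back to Guillemin and Sternberg~\cite{GS1}, who obtained necessary conditions for its success and proved them sufficient for the unitary and orthogonal groups. Every Hamiltonian space is treated by way of the orbits in the image of its moment map, so the heart of the problem is to decide which orbits are Gelfand--Tsetlin. For simple $\g$, we know of answers in the following cases.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} In $\mathfrak{sl}_n$ and $\so_n$ all orbits are Gelfand--Tsetlin. For compact forms see~\cite{GS1,GS2}, and for regular complex orbits see~\cite{KW,CE}. The general case is due to Panyushev and Yakimova~\cite{PY}.
\item\label{K2} In the other types, generic orbits are not Gelfand--Tsetlin. This follows from Kr\"amer's list of multiplicity free subgroups~\cite{Kra}.
\item\label{K3} The subgroup $\operatorname{SU}_3$ yields a Gelfand--Tsetlin system on ten-dimensional coadjoint orbits of the compact group $\mathsf G_2$; see Lane~\cite{Lan}, who builds on an example of Woodward.
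\end{enumerate}
The first step of a chain has also been studied on its own. For semisimple orbits it amounts to a spherical action on a flag variety, and such actions are classified in many situations; see~\cite{Lit,Ste,HNOO,AP1,AP2}. For the minimal nilpotent orbit, Kobayashi~\cite{Kob} showed that every symmetric subgroup acts coisotropically. Because of~\ref{K2}, integrable systems for the remaining groups have usually been sought outside Thimm's construction, as in Harada's work~\cite{Har} on the symplectic group.

The main goal of this paper is to classify all Gelfand--Tsetlin orbits in all reductive Lie algebras; see Theorem~\ref{thm_main} and Table~\ref{tab_orbits}. No restriction is imposed on the Jordan decomposition of the orbit or on the reductive subalgebras in the chain. Every simple Lie algebra turns out to have nonzero Gelfand--Tsetlin orbits, and outside type $\mathsf C$ a single chain serves all of them. The largest ones in $\mathsf E_7$ and $\mathsf E_8$, of dimensions $70$ and $128$, are nilpotent orbits that do not come from any flag variety.

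For semisimple orbits, the classification gives the list of coadjoint orbits of compact groups on which Thimm's method succeeds. The same list describes the series of irreducible representations that have Gelfand--Tsetlin bases; see Theorem~\ref{thm_compact} and Table~\ref{tab_flags}. It also settles the question for geodesic flows on compact symmetric spaces. Outside types $\mathsf A$, $\mathsf B$, $\mathsf D$, the method integrates the flow exactly for the quaternionic projective spaces, the Cayley plane, and $\mathsf E_6/\mathsf F_4$ (Corollary~\ref{crl_symmetric}).

Our method is as follows. A theorem of Losev~\cite{Los} allows one to express coisotropy of an action on an orbit by polynomial equations, as was observed and used in~\cite{AP1,PY}. We apply this at all levels of a chain at once and find that the orbits on which the chain is complete fill a closed cone (Theorem~\ref{thm_closed}). Together with a limit argument from~\cite{PY}, this reduces the problem to an order ideal in the finite poset of nilpotent orbits. For the maximal elements of the ideal we exhibit chains. For the orbits outside it we must rule out all chains. In the exceptional types this is done by an inductive estimate (Corollary~\ref{crl_bound}), which leaves only a few symmetric subalgebras to be examined. In type $\mathsf C$ the obstruction comes from one element of $\spp_8$, of Jordan type $(3,3,2)$, whose projection to $\spp_6$ is a regular nilpotent element.

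This paper is organized as follows. Notation is fixed in \S\,\ref{sect_notation}, and the results that we quote are collected in \S\,\ref{sect_prelim}. General properties of chains are established in \S\,\ref{sect_chains}. The classification is stated in \S\,\ref{sect_main}. It is proved for the symplectic Lie algebras in \S\,\ref{sect_sp} and for the exceptional ones in \S\,\ref{sect_exc}. The list of semisimple orbits is extracted from it in \S\,\ref{sect_ss}.

\section{Notation and conventions}\label{sect_notation}

We work over $\CC$ and use the Zariski topology. The letter $G$ stands for a connected reductive algebraic group with Lie algebra $\g$. By a \textit{reductive subalgebra} $\h\subset\g$ we mean the Lie algebra of a connected reductive subgroup $H\subset G$. The trace form of a faithful representation of $G$ is nondegenerate on every such $\h$. We use it to identify $\h^*$ with $\h$, so that the symmetric algebra $\Sym(\h)$ becomes the Poisson algebra of polynomial functions on $\h$.

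Notation:

$p_\h\colon\g\to\h$ is the orthogonal projection, which is the moment map for the action of $H$ on any adjoint orbit of $G$;

$\g_x$ is the centralizer of $x\in\g$;

$b(\h)=\frac12(\dim\h+\rk\h)$ is the dimension of a Borel subalgebra of $\h$;

$R_G(\lambda)$ is the simple $G$-module with highest weight $\lambda$;

$\mathsf T_1$ is the one-dimensional reductive Lie algebra.

Let $G$ be simple. Its simple roots $\alpha_i$ and fundamental weights $\pi_i$ are numbered as in Bourbaki. For a set $I$ of indices, $P_I$ is the standard parabolic subgroup whose Levi subgroup has simple roots $\alpha_i$, $i\notin I$. We put $X_I=G/P_I$ and denote by $\n_I$ the nilradical of the Lie algebra of $P_I$. The \textit{Richardson orbit} $\cN_I$ is the dense orbit in the closed set $G\n_I$; it has dimension $2\dim X_I$. A semisimple element is \textit{of type} $I$ if its centralizer is conjugate to a Levi subgroup of $P_I$. Braces are omitted in subscripts, as in $X_{1,6}$.

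A reductive Lie algebra is \textit{of type} $\mathsf{ABD}$ if each of its simple ideals is isomorphic to some $\mathfrak{sl}_n$ or $\so_n$. This includes $\spp_2$ and $\spp_4$.

\section{Preliminaries}\label{sect_prelim}

\subsection{Nilpotent limits}

Let $x=x_s+x_n$ be the Jordan decomposition of $x\in\g$. We denote by $\cN(x)$ the nilpotent orbit induced from the orbit of $x_n$ in the Levi subalgebra $\g_{x_s}$, and call it the \textit{nilpotent limit} of $x$. By~\cite{BK,Bor}, the orbits $Gx$ and $\cN(x)$ lie in a common sheet, and
\begin{equation}\label{eqn_limit}
\dim\cN(x)=\dim Gx,\qquad \cN(x)\subset\overline{\CC^\times\cdot Gx}.
\end{equation}
If $x$ is nilpotent then $\cN(x)=Gx$, and if $x$ is semisimple of type $I$ then $\cN(x)=\cN_I$. In a direct sum of ideals, the nilpotent limit is taken componentwise.

The dimensions and closure relations of nilpotent orbits are taken from \cite[\S\S\,6.1, 6.2, 8.4]{CM} and \cite[\S\,13.4]{Car}. In particular, for nilpotent $e,e'\in\spp_{2n}$ one has
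\begin{equation}\label{eqn_order}
e'\in\overline{Ge}\quad\Longleftrightarrow\quad \rk (e')^j\le\rk e^j\ \text{ for all } j\ge1 .
\end{equation}

\subsection{Coisotropic actions}

A Hamiltonian action of $H$ on an irreducible symplectic variety $M$ is \textit{coisotropic} if at a general point $z\in M$ the space $T_z(Hz)$ contains its skew-orthogonal complement. The following consequence of Losev's work underlies the arguments in \cite[\S\,2]{AP1} and \cite[\S\,5]{PY}.

\begin{proposition}\label{prop_Losev}
Let $O\subset\g$ be an adjoint orbit and let $H\subset G$ be a connected reductive subgroup. The action of $H$ on $O$ is coisotropic if and only if $\{f,f'\}$ vanishes on $O$ for all $f,f'\in\Sym(\g)^H$.
\end{proposition}

\begin{proof}
The normalization $\widetilde O$ of $\overline O$ is an affine Hamiltonian $H$-variety stratified by finitely many symplectic $G$-orbits. For such a variety, \cite[Theorem~1.2.9(1)]{Los} states that $\CC(\widetilde O)^H$ is the field of fractions of $\CC[\widetilde O]^H$. As $H$ is reductive, $\CC[\widetilde O]^H$ is integral over $\CC[\overline O]^H$, and the latter algebra is the restriction of $\Sym(\g)^H$. By Rosenlicht's theorem, at a general point $z\in O$ the differentials of the functions from $\Sym(\g)^H$ therefore span the annihilator of $T_z(Hz)$. Their Hamiltonian vectors span $T_z(Hz)^\perp$, and this space is isotropic exactly when all the brackets vanish at $z$.
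\end{proof}

\subsection{Spherical actions on flag varieties}

An irreducible $H$-variety is \textit{spherical} if a Borel subgroup of $H$ has a dense orbit in it.

\begin{theorem}\label{thm_spherical}
Let $\lambda$ be a dominant weight of $G$, regarded as a semisimple element of $\g$, and let $X$ be the orbit of the highest weight line in $\mathbb P(R_G(\lambda))$. For a connected reductive subgroup $H\subset G$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $H$-spherical;
\item $R_G(k\lambda)$ is a multiplicity free $H$-module for all $k\ge1$;
\item $H$ acts coisotropically on $\cN(\lambda)$;
\item $H$ acts coisotropically on $G\lambda$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is the criterion of Vinberg and Kimelfeld~\cite{VK}, applied to the homogeneous coordinate ring of $X$. That of (1) and (3) is proved in \cite[\S\,2]{AP1}. That of (3) and (4) holds because the corank of the $H$-action is constant along sheets \cite[\S\,5]{PY}.

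We need the following entries of the classification of spherical actions of Levi subgroups~\cite{Lit,Ste} and of symmetric subgroups \cite[Theorem~5.2]{HNOO}. They can all be read from \cite[Tables~2 and~3]{AP2}.

\begin{proposition}\label{prop_list}
\textup{(a)} The variety $X_I$ is $H$-spherical for the following triples $(\g,\h,I)$:
\begin{gather*}
(\spp_{2n},\spp_{2n-2}\oplus\spp_2,\{1,2\}),\quad (\spp_{2n},\gl_n,\{n\}),\quad (\spp_8,\spp_4\oplus\spp_4,\{3\}),\\
(\mathsf F_4,\mathsf B_4,\{3\}),\quad (\mathsf E_6,\mathsf D_5+\mathsf T_1,\{3\}),\quad (\mathsf E_6,\mathsf D_5+\mathsf T_1,\{1,6\}).
\end{gather*}
\textup{(b)} The variety $X_I$ is not $H$-spherical for the following triples:
\begin{gather*}
(\spp_{2n},\gl_n,\{2\})\ \text{ with } n\ge3,\quad (\mathsf E_6,\mathsf D_5+\mathsf T_1,\{1,3\}),\\
(\mathsf E_7,\mathsf A_7,\{1\}),\quad (\mathsf E_7,\mathsf D_6+\mathsf A_1,\{1\}),\quad (\mathsf E_8,\mathsf D_8,\{8\}).
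\end{gather*}
\end{proposition}

\begin{proposition}\label{prop_Kac}
Let $V$ be a symplectic vector space and let $H\subset\Sp(V)$ be a connected reductive subgroup that is irreducible on $V$. If $\mathbb P(V)$ is $H$-spherical then $H=\Sp(V)$.
\end{proposition}

\begin{proof}
The group $H$ is semisimple, and $V$ is a spherical $(H\times\CC^\times)$-module. By Kac's classification~\cite{Kac}, the linear group $H$ is one of
\begin{gather*}
\SL_k,\quad \operatorname{SO}_k,\quad \Sp_{2k},\quad \Sym^2\SL_k,\quad \wedge^2\SL_k,\quad \SL_k\otimes\SL_l,\\
\SL_2\otimes\Sp_{2k},\quad \SL_3\otimes\Sp_{2k},\quad \SL_k\otimes\Sp_4,\quad \Spin_7,\quad \Spin_9,\quad \Spin_{10},\quad \mathsf G_2,\quad \mathsf E_6,
\end{gather*}
where the last five act in dimensions $8$, $16$, $16$, $7$, $27$. Apart from $\Sp_{2k}$, including $\Sp_2=\SL_2$, each of these representations is orthogonal or not self-dual.
\end{proof}

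\section{Chains and their completeness loci}\label{sect_chains}

\subsection{Definitions}

A \textit{chain} in $\g$ is a sequence $\cC\colon\g=\g_0\supset\g_1\supset\ldots\supset\g_m=0$ of reductive subalgebras. The inclusions need not be strict. For $m\ge1$, the \textit{tail} of $\cC$ is the chain $\cC'$ in $\g_1$ obtained by deleting $\g_0$.

Let $\cA(\cC)\subset\Sym(\g)$ be the subalgebra generated by all the $\Sym(\g_i)^{\g_i}$. It is Poisson commutative, because $\Sym(\g_i)^{\g_i}$ commutes with $\Sym(\g_j)$ for $j\ge i$. For $y\in\g$, let $\rho_\cC(y)$ be the dimension of the span of the Hamiltonian vectors at $y$ of all $f\in\cA(\cC)$. This span is an isotropic subspace of $T_y(Gy)$, so that $\rho_\cC(y)\le\frac12\dim Gy$. The function $\rho_\cC$ is lower semicontinuous. It is invariant under nonzero scalings, since $\cA(\cC)$ has homogeneous generators. Its maximum on an orbit equals the transcendence degree of the restriction of $\cA(\cC)$ to that orbit.

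\begin{definition}
The chain $\cC$ is \textit{complete} on $Gx$ if $\trdeg\cA(\cC)|_{Gx}=\frac12\dim Gx$. The union $Z(\cC)$ of all such orbits is the \textit{completeness locus} of $\cC$. An element or an orbit is \textit{Gelfand--Tsetlin} if it lies in $Z(\cC)$ for some chain $\cC$.
\end{definition}

\subsection{One step of a chain}

Let $M$ be an irreducible symplectic variety with a Hamiltonian action of a connected reductive group $H$ and moment map $\mu\colon M\to\h$. Put $Y=\overline{\mu(M)}$. Let $2d$ be the maximal dimension of an $H$-orbit in $Y$ and put $r=\dim Y-2d$. The next proposition is the algebraic form of an argument from~\cite{GS1}.

\begin{proposition}\label{prop_step}
\textup{(a)} One has $r\le\rk\h$ and $\dim M\ge2d+2r$. The second inequality is an equality if and only if the action is coisotropic.

\textup{(b)} For a chain $\cD$ in $\h$, the equality $\trdeg\mu^*\cA(\cD)=\frac12\dim M$ holds if and only if the action is coisotropic and $Z(\cD)\cap Y$ is dense in $Y$.
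\end{proposition}

\begin{proof}
(a) Each fibre of the quotient morphism $\h\to\h/\!\!/H$ consists of finitely many orbits. Hence the image of $Y$ in $\h/\!\!/H$ has dimension $r$, and $r\le\rk\h$.

Take a general point $z\in M$ and put $T=T_z(Hz)$. Then $T^\perp=\ker d_z\mu$, whence
\begin{equation}\label{eqn_orbit_dim}
\dim T=\dim Y=2d+r .
\end{equation}
Since $d_z\mu$ maps $T$ onto the tangent space of $H\mu(z)$, we have $\dim(T\cap T^\perp)=r$. Thus $\dim M=\dim T+\dim T^\perp\ge2d+2r$, with equality exactly when $T^\perp\subset T$.

(b) At a general point $y\in Y$, the differentials of the functions from $\Sym(\h)^\h$ span the $r$-dimensional annihilator of $T_y(Hy)$ in $T^*_yY$. Consequently,
\[
\trdeg\mu^*\cA(\cD)=\trdeg\cA(\cD)|_Y=r+t,\quad\text{where } t=\max_{y\in Y}\rho_\cD(y)\le d .
\]
If $t=d$ then the nonempty open set $\{y\in Y\mid\rho_\cD(y)=d\}$ lies in $Z(\cD)$. Conversely, if $Z(\cD)\cap Y$ is dense in $Y$ then it contains an orbit of dimension $2d$, and so $t=d$. It remains to use~(a).
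\end{proof}

\subsection{Closedness of the completeness locus}

\begin{theorem}\label{thm_closed}
Let $\cC$ be a chain in $\g$ and let $x\in\g$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $m\ge1$ and put $\h=\g_1$. Then $x\in Z(\cC)$ if and only if $H$ acts coisotropically on $Gx$ and $p_\h(Gx)\subset Z(\cC')$.
\item The set $Z(\cC)$ is a closed $G$-stable cone.
\item One has $x\in Z(\cC)$ if and only if $\cN(x)\subset Z(\cC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a) and (b) by induction on $m$, the case $m=0$ being trivial. The invariants of $\g$ are constant on $Gx$, so $\cA(\cC)$ and $\cA(\cC')$ have the same restriction to $Gx$. As $Z(\cC')$ is closed by induction, (a) follows from Proposition~\ref{prop_step}(b). Now consider the closed cone
\[
W=\{y\in p_\h^{-1}(Z(\cC'))\mid\{f,f'\}(y)=0\text{ for all }f,f'\in\Sym(\g)^H\}.
\]
By (a) and Proposition~\ref{prop_Losev}, $x\in Z(\cC)$ if and only if $Gx\subset W$. Hence $Z(\cC)=\bigcap_{g\in G}gW$, which proves (b).

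The ``only if'' part of (c) follows from (b) and~\eqref{eqn_limit}. For the converse we argue as in \cite[\S\,2]{PY}. Suppose that $\rho_\cC(e)=\frac12\dim\cN(x)$ for some $e\in\cN(x)$. By~\eqref{eqn_limit} and semicontinuity, $\rho_\cC\ge\frac12\dim Gx$ at some point of $\CC^\times\cdot Gx$. By scale invariance, the same holds at some point of $Gx$.
\end{proof}

\begin{proposition}\label{prop_product}
Suppose that $\g=\g'\oplus\g''$ is a direct sum of reductive ideals. An element $(x',x'')$ is Gelfand--Tsetlin if and only if both $x'$ and $x''$ are.
\end{proposition}

\begin{proof}
Given chains in $\g'$ and $\g''$, form the chain of the subalgebras $\g'_i\oplus\g''$ followed by the subalgebras $\g''_j$. Its algebra is the tensor product of the two given algebras. Thus its completeness locus is the product of the two given loci.

Conversely, let $(x',x'')\in Z(\cC)$. By Theorem~\ref{thm_closed}(c) we may assume that $x'$ and $x''$ are nilpotent. Then $(x',0)$ lies in the closure of the orbit of $(x',x'')$, and hence in $Z(\cC)$. The images $\bar\g_i$ of the $\g_i$ under the projection $\g\to\g'$ form a chain $\bar\cC$ in $\g'$. Restriction of functions from $\g$ to $\g'$ is the homomorphism $\Sym(\g)\to\Sym(\g')$ induced by this projection. It maps $\Sym(\g_i)^{\g_i}$ into $\Sym(\bar\g_i)^{\bar\g_i}$. Therefore $x'\in Z(\bar\cC)$. The same argument applies to $x''$.
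\end{proof}

By~\ref{K1} and the first half of this proof, an algebra $\h$ of type $\mathsf{ABD}$ has a chain $\cD$ with $Z(\cD)=\h$. Theorem~\ref{thm_closed} now yields a sufficient condition.

\begin{corollary}\label{crl_ABD}
Let $\h\subset\g$ be a reductive subalgebra of type $\mathsf{ABD}$. There is a chain $\cC$ with $\g_1=\h$ such that $Z(\cC)$ contains the closure of every orbit on which $H$ acts coisotropically.
\end{corollary}

For a necessary condition, let $d(\h)$ denote one half of the maximal dimension of a Gelfand--Tsetlin orbit in $\h$. By Proposition~\ref{prop_product}, the function $d$ is additive on direct sums. Theorem~\ref{thm_closed}(a) and Proposition~\ref{prop_step}(a) give the following estimate.

\begin{corollary}\label{crl_bound}
If $x\in Z(\cC)$ and $\h=\g_1$ then
\[
\tfrac12\dim Gx\le d(\h)+\rk\h\le b(\h).
\]
\end{corollary}

\subsection{Compact forms and representations}\label{subsec_compact}

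Let $K$ be a maximal compact subgroup of $G$. A chain of connected closed subgroups of $K$ complexifies to a chain in $\g$. Up to conjugation every chain in $\g$ arises in this way, as one sees by choosing nested maximal compact subgroups of the groups $G_i$, starting from the smallest one. A coadjoint orbit $K\lambda$ is Zariski dense in $G\lambda$. Hence Thimm's functions form a completely integrable system on $K\lambda$ if and only if the complexified chain is complete on $G\lambda$.

We say that $\cC$ \textit{resolves} a $G$-module $R$ if, for each $i\ge1$, every simple $\g_{i-1}$-submodule of $R$ is multiplicity free over $\g_i$. For simple $R$, this means that iterated branching decomposes $R$ into lines, that is, $R$ has a Gelfand--Tsetlin basis with respect to $\cC$.

\begin{proposition}\label{prop_resolve}
For a dominant weight $\lambda$ of $G$, one has $\lambda\in Z(\cC)$ if and only if $\cC$ resolves $R_G(k\lambda)$ for all $k\ge1$.
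\end{proposition}

\begin{proof}
We use induction on $m$ and put $\h=\g_1$. Choose $K$ so that $K\cap H$ is a maximal compact subgroup of $H$. Let $\Gamma$ be the set of pairs $(k,\nu)$ with $k\ge1$ such that $R_H(\nu)$ occurs in $R_G(k\lambda)$. It is a semigroup, since the homogeneous coordinate ring of the flag variety is a domain. By~\cite{Bri}, the points $\nu/k$ are dense in the moment polytope, which is the intersection of $p_\h(K\lambda)$ with the dominant chamber of $H$.

As $Z(\cC')$ is a closed $H$-stable cone, the inclusion $p_\h(G\lambda)\subset Z(\cC')$ is thus equivalent to $\nu\in Z(\cC')$ for all $(k,\nu)\in\Gamma$. By induction and the semigroup property, this holds if and only if $\cC'$ resolves $R_H(\nu)$ for all $(k,\nu)\in\Gamma$. By Theorem~\ref{thm_spherical}, $H$ acts coisotropically on $G\lambda$ if and only if all the $R_G(k\lambda)$ are multiplicity free over $H$. Now apply Theorem~\ref{thm_closed}(a).
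\end{proof}

\section{The classification}\label{sect_main}

\subsection{Reductions}\label{subsec_reductions}

\textit{Reduction}~1. By Proposition~\ref{prop_product}, it suffices to treat simple $\g$. In an abelian Lie algebra every element is Gelfand--Tsetlin.

\textit{Reduction}~2. By Theorem~\ref{thm_closed}(c), it suffices to treat nilpotent orbits. By Theorem~\ref{thm_closed}(b), a chain that is complete on an orbit is complete on all orbits in its closure.

\textit{Reduction}~3. Inserting a term into a chain can only enlarge $\cA(\cC)$ and $Z(\cC)$. So, in proving that an orbit is not Gelfand--Tsetlin, we may assume that $\g_1$ is maximal among the proper reductive subalgebras of $\g$.

\subsection{Adjoint orbits}

\begin{theorem}\label{thm_main}
Suppose that $\g$ is simple, $x\in\g$, and $e\in\cN(x)$. Then the following conditions are equivalent:
\begin{enumerate}
\item Some chain of reductive subalgebras of $\g$ is complete on $Gx$.
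\item The pair $(\g,e)$ satisfies the condition in one of the rows of Table~\textup{\ref{tab_orbits}}.
\end{enumerate}
Moreover, for each row there is one chain, with the indicated first term $\g_1$, that is complete on all the orbits belonging to this row.
\end{theorem}

\begin{remark}
Case~1 is~\ref{K1}. Case~2 is proved in \S\,\ref{sect_sp}, and Cases~3--7 are proved in \S\,\ref{sect_exc}. In Cases~3--7 one may replace $e$ by $x$ in the table, since both the dimension and the complexity of an orbit are constant along a sheet \cite[\S\,5]{Pan}.
\end{remark}

\subsection{Coadjoint orbits of compact groups and Gelfand--Tsetlin bases}

The \textit{support} of a dominant weight $\sum a_i\pi_i$ is the set $\{i\mid a_i\ne0\}$.

\begin{theorem}\label{thm_compact}
Suppose that $G$ is simple and simply connected, $K$ is its compact form, and $\lambda$ is a dominant weight with support $I\ne\varnothing$. Then the following conditions are equivalent:
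\begin{enumerate}
\item For some chain of connected closed subgroups of $K$, Thimm's functions form a completely integrable system on some \textup(equivalently, every\textup) coadjoint orbit of type $I$.
\item Some chain resolves $R_G(k\lambda)$ for all $k\ge1$.
\item Some chain resolves $R_G(\nu)$ for all dominant weights $\nu$ with support in $I$.
\item The set $I$ is contained in one of the sets listed for $G$ in Table~\textup{\ref{tab_flags}}.
\end{enumerate}
\end{theorem}

\begin{proof}
By \S\,\ref{subsec_compact} and Theorem~\ref{thm_closed}(c), each of (1) and (2) means that $\cN_I\subset Z(\cC)$ for some chain $\cC$. In this case $Z(\cC)$ contains $\cN_J\subset\overline{\cN_I}$ for all $J\subset I$. Hence it contains every $\nu$ as in (3), and (3) holds by Proposition~\ref{prop_resolve}. Clearly, (3) implies (2). The sets $I$ for which $\cN_I$ appears in Table~\ref{tab_orbits} are found in \S\,\ref{sect_ss}; they are those in~(4).
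\end{proof}

\begin{remark}
The bases can be indexed explicitly, because the first step of each chain is governed by a free monoid of pairs of highest weights, computed in~\cite{AP2}. For example, \cite[Table~3]{AP2} gives
\[
R_{\mathsf E_7}(k\pi_7)|_{\SL_8}\simeq\bigoplus_{a_1+a_2+2a_3+2a_4=k}R_{\SL_8}(a_1\pi_2+a_2\pi_6+a_3\pi_4),
\]
where $a_i\ge0$. A basis vector is labelled by such a quadruple together with a classical Gelfand--Tsetlin pattern for the corresponding summand.
\end{remark}

\subsection{Geodesic flows on symmetric spaces}

Let $K/L$ be an irreducible symmetric space of compact type, where $K$ is the connected isometry group. The Hamiltonian of the geodesic flow on $T^*(K/L)$ is the pullback of the quadratic invariant of $\g$ under the moment map. It therefore belongs to the pullback of $\cA(\cC)$ for every chain $\cC$. We say that \textit{Thimm's method integrates the flow} if, for some chain of connected closed subgroups of $K$, this pullback contains $\dim K/L$ independent functions.

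\begin{corollary}\label{crl_symmetric}
Thimm's method integrates the geodesic flow on $K/L$ if and only if either $\g$ is of type $\mathsf{ABD}$, or $K/L$ is locally isometric to a quaternionic projective space, to the Cayley plane, or to $\mathsf E_6/\mathsf F_4$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop_step}(b) to $M=T^*(G/L_\CC)$, in which $T^*(K/L)$ is Zariski dense. The action on $M$ is coisotropic, since $G/L_\CC$ is spherical \cite[\S\,II.3]{Vin}. Here $Y=\overline{G\mathfrak a}$, where $\mathfrak a$ is a Cartan subspace. General elements of $\mathfrak a$ are semisimple of type $I$, where $I$ is the set of white vertices of the Satake diagram. So the method succeeds if and only if elements of type $I$ are Gelfand--Tsetlin. This is always so in type $\mathsf{ABD}$.

Suppose that $\g$ is not of type $\mathsf{ABD}$. For the group manifolds and for the spaces CI, G, FI, EI, EII, EV, EVIII, the set $I$ consists of all vertices and is excluded by Table~\ref{tab_flags}. For EIII, EVI, EVII, EIX it has at least three elements and is excluded as well. For a quaternionic Grassmannian of rank $q$ one has $I=\{2,4,\ldots,2q\}$, which is allowed exactly when $q=1$. Finally, $I=\{4\}$ for FII and $I=\{1,6\}$ for EIV, and both sets are allowed.
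\end{proof}

\subsection{The tables}

In Case~2 of Table~\ref{tab_orbits}, $e$ is regarded as an operator on $\CC^{2n}$. In Case~2.1, the chain repeats its first step on the larger summand until $\spp_4$ is reached. In all other cases $\g_1$ is of type $\mathsf{ABD}$, and the chain continues with the classical ones.

\begin{table}[ht]
\caption{Gelfand--Tsetlin orbits}\label{tab_orbits}
\begin{tabular}{|c|l|l|l|}
\hline
No. & $\g$ & Condition on $e$ & $\g_1$\\ \hline
1 & $\mathfrak{sl}_n$; $\so_n$ & none & $\gl_{n-1}$; $\so_{n-1}$\\ \hline
2.1 & $\spp_{2n}$, $n\ge3$ & $\rk e\le4$ & $\spp_{2n-2}\oplus\spp_2$\\
2.2 & $\spp_{2n}$, $n\ge3$ & $e^2=0$ & $\gl_n$\\
2.3 & $\spp_8$ & Jordan type $(3,3,2)$ & $\spp_4\oplus\spp_4$\\ \hline
3 & $\mathsf G_2$ & $\dim Ge\le10$ & $\mathsf A_2$\\ \hline
4 & $\mathsf F_4$ & $\dim Ge\le40$ & $\mathsf B_4$\\ \hline
5 & $\mathsf E_6$ & $\dim Ge\le50$ & $\mathsf D_5+\mathsf T_1$\\ \hline
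6 & $\mathsf E_7$ & $Ge$ is spherical & $\mathsf A_7$\\ \hline
7 & $\mathsf E_8$ & $Ge$ is spherical & $\mathsf D_8$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Maximal types of semisimple Gelfand--Tsetlin orbits}\label{tab_flags}
\begin{tabular}{|l|l|}
\hline
$G$ & Maximal sets $I$\\ \hline
$\mathsf A_n$, $\mathsf B_n$, $\mathsf D_n$ & $\{1,\ldots,n\}$\\ \hline
$\mathsf C_3$ & $\{1,2\}$, $\{1,3\}$, $\{2,3\}$\\
$\mathsf C_4$ & $\{1,2\}$, $\{3\}$, $\{4\}$\\
$\mathsf C_n$, $n\ge5$ & $\{1,2\}$, $\{n\}$\\ \hline
$\mathsf G_2$ & $\{1\}$, $\{2\}$\\
$\mathsf F_4$ & $\{1,4\}$, $\{2\}$, $\{3\}$\\
$\mathsf E_6$ & $\{1,6\}$, $\{2\}$, $\{3\}$, $\{5\}$\\
$\mathsf E_7$ & $\{7\}$\\
$\mathsf E_8$ & $\varnothing$\\ \hline
\end{tabular}
\end{table}

\section{The symplectic case}\label{sect_sp}

\subsection{Preliminary remarks}\label{subsec_sp_prelim}

Let $V$ have a symplectic form $\omega$ and a basis $u_1,\ldots,u_n,v_1,\ldots,v_n$ with $\omega(u_i,v_j)=\delta_{ij}$ and $\omega(u_i,u_j)=\omega(v_i,v_j)=0$. We identify $\g=\spp(V)$ with $\Sym^2V$ by
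\[
(uv)(w)=\omega(u,w)v+\omega(v,w)u .
\]
For an orthogonal decomposition $V=V'\oplus V''$, the projection $\spp(V)\to\spp(V')$ is induced by the projection $V\to V'$. In particular, it does not increase the rank.

Put $E_k=\langle u_1,\ldots,u_k\rangle$. Then $\n_k=E_k\cdot E_k^\perp$. Each $y\in\n_k$ maps $V$ to $E_k^\perp$, maps $E_k^\perp$ to $E_k$, and kills $E_k$. Hence
\begin{equation}\label{eqn_nk}
\rk y\le2k,\qquad\rk y^2\le k,\qquad y^3=0 .
\end{equation}
The orbit $\cN_n$ has Jordan type $(2^n)$, and its closure consists of all elements with square zero. For $3\le k\le n-1$, the space $\n_k$ contains the element
\begin{equation}\label{eqn_y0}
y_0=u_1u_n+u_2v_n+u_3^2
\end{equation}
of Jordan type $(3,3,2,1^{2n-8})$. For $n=4$ its orbit has dimension $24=2\dim X_3$, so this orbit is $\cN_3$.

\subsection{Case 2.1}\label{subsec_rank4}

Let $Q_n\subset\spp_{2n}$ be the set of all elements of rank at most $4$. We show by induction on $n\ge2$ that $Q_n\subset Z(\cC)$ for some chain $\cC$. For $n=2$ this holds since $\spp_4\simeq\so_5$.

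Let $n\ge3$. Being a variety of symmetric matrices of bounded rank, $Q_n$ is irreducible of dimension $8n-6$. The semisimple elements of type $\{1,2\}$ lie in $Q_n$. They form a two-parameter family of orbits of dimension $2\dim X_{1,2}=8n-8$, and are therefore dense in $Q_n$.

Put $\h=\spp_{2n-2}\oplus\spp_2$. By Proposition~\ref{prop_list}(a) and Theorem~\ref{thm_spherical}, $H$ acts coisotropically on $\cN_{1,2}$. By~\eqref{eqn_limit} we have $\cN_{1,2}\subset Q_n$, so that $p_\h(\cN_{1,2})\subset Q_{n-1}\times\spp_2$. By induction and the proof of Proposition~\ref{prop_product}, the last set lies in $Z(\cD)$ for some chain $\cD$ in $\h$. Let $\cC$ be the chain with tail $\cD$. Theorem~\ref{thm_closed}(a) gives $\cN_{1,2}\subset Z(\cC)$. By part (c) of that theorem, $Z(\cC)$ contains all semisimple elements of type $\{1,2\}$. By part (b), it contains $Q_n$.

\subsection{Cases 2.2 and 2.3}

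By Proposition~\ref{prop_list}(a) and Theorem~\ref{thm_spherical}, $\operatorname{GL}_n$ acts coisotropically on $\cN_n$, and $\Sp_4\times\Sp_4$ acts coisotropically on $\cN_3\subset\spp_8$. Both groups are of type $\mathsf{ABD}$, so Corollary~\ref{crl_ABD} applies.

\subsection{The remaining orbits}

We prove the following statement by induction on $n\ge3$.

\begin{proposition}\label{prop_sp_negative}
Let $e\in\spp_{2n}$ be a nilpotent element with $\rk e\ge5$ and $e^2\ne0$. If $n=4$, assume in addition that $e$ is not of Jordan type $(3,3,2)$. Then $e$ is not Gelfand--Tsetlin.
\end{proposition}

\begin{proof}
The bilinear form $\omega(e^2u,v)$ is skew-symmetric, so $\rk e^2\ge2$. By \eqref{eqn_order} and~\eqref{eqn_nk}, the closure $\overline{Ge}$ contains $\cN_1$ and $\cN_2$. For $n\ge4$ it also contains all elements of Jordan type $(3,3,2,1^{2n-8})$.

Assume that $e\in Z(\cC)$, where $\h=\g_1$ is maximal. Then $\overline{Ge}\subset Z(\cC)$. By Theorems~\ref{thm_closed}(a) and~\ref{thm_spherical}, both $X_1=\mathbb P(V)$ and $X_2$ are $H$-spherical. Proposition~\ref{prop_Kac} shows that $V$ is a reducible $\h$-module. A simple submodule of $V$ is nondegenerate or isotropic, and in the second case it is paired with another isotropic submodule. So $\h$ preserves a proper nondegenerate subspace or two complementary Lagrangian subspaces. The second possibility gives $\h=\gl_n$, which is excluded by Proposition~\ref{prop_list}(b). Thus
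\[
\h=\spp_{2p}\oplus\spp_{2q},\qquad p\ge q\ge1,\quad p+q=n .
\]

Suppose first that $p\ge3$. Then $n\ge4$, and we may assume that the first summand acts on the span of the $u_i,v_i$ with $i\le p$. Consider the element
\[
x_0=u_1v_2+u_2(v_3-v_n)+(u_3+u_n)^2 .
\]
Its nontrivial Jordan strings are
\begin{gather*}
v_1\mapsto v_2\mapsto v_3-v_n\mapsto0,\qquad u_3\mapsto-u_2\mapsto u_1\mapsto0,\\
v_n\mapsto2(u_3+u_n)\mapsto0 .
\end{gather*}
So $x_0$ has type $(3,3,2,1^{2n-8})$ and belongs to $Z(\cC)$. By Theorem~\ref{thm_closed}(a) and Proposition~\ref{prop_product}, its projection
\[
x_1=u_1v_2+u_2v_3+u_3^2
\]
is a Gelfand--Tsetlin element of $\spp_{2p}$. But $x_1$ has the string
\[
v_1\mapsto v_2\mapsto v_3\mapsto2u_3\mapsto-2u_2\mapsto2u_1\mapsto0,
\]
so it has type $(6,1^{2p-6})$. As $3\le p<n$, this contradicts the induction hypothesis.

Now suppose that $p\le2$, so that $n\le4$. If $n=3$ then $e$ is regular, and $\frac12\dim Ge=9>8=b(\h)$. If $n=4$ then $\overline{Ge}$ contains the $24$-dimensional orbit of type $(3,3,2)$, which is different from $Ge$. Hence $\frac12\dim Ge>12=b(\h)$. Both inequalities contradict Corollary~\ref{crl_bound}.
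\end{proof}

\section{The exceptional cases}\label{sect_exc}

\subsection{Preliminary remarks}

Throughout this section $e$ is nilpotent, and the reductions of \S\,\ref{subsec_reductions} are in force. From Dynkin's classification~\cite{Dyn} we take the maximal reductive subalgebras $\h\subset\g$ with large $b(\h)$. Each of those listed below forms a single conjugacy class.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\g$ & Range & Subalgebras $\h$ in this range, with $b(\h)$\\ \hline
$\mathsf G_2$ & $b(\h)\ge5$ & $\mathsf A_2$ (5)\\
$\mathsf F_4$ & $b(\h)\ge20$ & $\mathsf B_4$ (20)\\
$\mathsf E_6$ & $b(\h)\ge26$ & $\mathsf D_5+\mathsf T_1$ (26), $\mathsf F_4$ (28)\\
$\mathsf E_7$ & $b(\h)\ge33$ & $\mathsf A_7$ (35), $\mathsf D_6+\mathsf A_1$ (38), $\mathsf E_6+\mathsf T_1$ (43)\\
$\mathsf E_8$ & $b(\h)\ge57$ & $\mathsf D_8$ (64), $\mathsf E_7+\mathsf A_1$ (72)\\ \hline
\end{tabular}
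\end{center}

Each Richardson orbit used below is the only nilpotent orbit of its dimension, which identifies it. The cases are treated in order, since the value of $d(\g)$ found in one case is used in the next.

\subsection{Case 3}

$\g=\mathsf G_2$. By Corollary~\ref{crl_bound}, a Gelfand--Tsetlin orbit has dimension at most $10$. All nilpotent orbits of dimension at most $10$ lie in $\overline{\cN_1}$. The variety $X_1$ is the five-dimensional quadric in $\mathbb P(\CC^3\oplus(\CC^3)^*\oplus\CC)$. The subgroup $\SL_3$ has the open orbit $\SL_3/\SL_2$ in it, which is spherical. It remains to apply Theorem~\ref{thm_spherical} and Corollary~\ref{crl_ABD}.

\subsection{Case 4}

$\g=\mathsf F_4$. By Corollary~\ref{crl_bound}, a Gelfand--Tsetlin orbit has dimension at most $40$. All nilpotent orbits of dimension at most $40$ lie in the closure of $\cN_3=\mathsf F_4(a_3)$. They are Gelfand--Tsetlin by Proposition~\ref{prop_list}(a), Theorem~\ref{thm_spherical}, and Corollary~\ref{crl_ABD}. Thus $d(\mathsf F_4)=20$.

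\subsection{Case 5}

$\g=\mathsf E_6$. Every nilpotent orbit of dimension at most $50$ lies in the closure of $\cN_{1,6}=2\mathsf A_2$ or of $\cN_3=\mathsf A_2+2\mathsf A_1$, whose dimensions are $48$ and $50$. As in the previous case, these orbits are Gelfand--Tsetlin, with $\g_1=\mathsf D_5+\mathsf T_1$.

Assume that $e\in Z(\cC)$ and $\frac12\dim Ge\ge26$. By Corollary~\ref{crl_bound}, $\g_1$ is $\mathsf F_4$ or $\mathsf D_5+\mathsf T_1$. The first possibility is ruled out by
\[
d(\mathsf F_4)+\rk\mathsf F_4=24<26 .
\]
In the second case $\dim Ge=52$, so $Ge=\cN_{1,3}=\mathsf A_3$. Then $X_{1,3}$ is spherical for $\mathsf D_5+\mathsf T_1$ by Theorems~\ref{thm_closed}(a) and~\ref{thm_spherical}. This contradicts Proposition~\ref{prop_list}(b). Thus $d(\mathsf E_6)=25$.

\subsection{Cases 6 and 7}

$\g=\mathsf E_7$ or $\mathsf E_8$. In both algebras, the spherical nilpotent orbits are those in the closure of the orbit $O=4\mathsf A_1$; see~\cite{Pan}. This orbit has dimension $b(\g)$, equal to $70$ and $128$, respectively. Every other nilpotent orbit contains in its closure the orbit $\mathsf A_2$, which is $\cN_1$ for $\mathsf E_7$ and $\cN_8$ for $\mathsf E_8$. So it suffices to show that $O$ is Gelfand--Tsetlin and that the orbit $\mathsf A_2$ is not.

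\subsubsection{The orbit $4\mathsf A_1$}

Let $\n$ be the span of the positive root vectors $e_\alpha$ of a Chevalley basis. Let $\h$ be the span of the elements $e_\alpha-e_{-\alpha}$, that is, the fixed subalgebra of the Chevalley involution. It is of type $\mathsf A_7$ or $\mathsf D_8$, respectively. In particular, $\dim\h=\dim\n$ and $\rk\h=\rk\g$.

Since $O$ is spherical of dimension $b(\g)$, a Borel subgroup has finite stabilizers on its open orbit in $O$. So there is $x\in O$ with $\n\cap\g_x=0$. For $t$ in the maximal torus, $\operatorname{Ad}(t)\h$ is spanned by the elements $e_\alpha-\alpha(t)^{-2}e_{-\alpha}$. As $\alpha_i(t)\to\infty$ for all $i$, this subspace tends to $\n$ in the Grassmannian. Hence $\operatorname{Ad}(t)\h\cap\g_x=0$ for some $t$, and general $H$-orbits in $O$ have dimension $\dim\h$.

Apply Proposition~\ref{prop_step}(a) to $M=O$. By~\eqref{eqn_orbit_dim} we have $Y=\h$, whence $r=\rk\h$ and
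\[
2d+2r=\dim\h+\rk\h=\dim\n+\rk\g=\dim O .
\]
So $H$ acts coisotropically on $O$. By Corollary~\ref{crl_ABD}, all orbits in $\overline O$ are Gelfand--Tsetlin.

\subsubsection{The orbit $\mathsf A_2$}

Assume that a chain with maximal first term $\h$ is complete on this orbit.

For $\g=\mathsf E_7$ the orbit has dimension $66$. By Corollary~\ref{crl_bound}, $\h$ is $\mathsf A_7$, $\mathsf D_6+\mathsf A_1$, or $\mathsf E_6+\mathsf T_1$. For the last subalgebra,
\[
d(\h)+\rk\h=25+7<33,
\]
which is impossible. For the first two, $X_1$ would be $H$-spherical, contrary to Proposition~\ref{prop_list}(b). This completes Case~6 and gives $d(\mathsf E_7)=35$.

For $\g=\mathsf E_8$ the orbit has dimension $114$, so $\h$ is $\mathsf D_8$ or $\mathsf E_7+\mathsf A_1$. For the second subalgebra,
\[
d(\h)+\rk\h=35+1+8<57,
\]
which is impossible. For the first one, $X_8$ would be $H$-spherical, again contrary to Proposition~\ref{prop_list}(b). This completes the proof of Theorem~\ref{thm_main}.

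\section{Semisimple orbits}\label{sect_ss}

In this section we find the nonempty sets $I$ for which $\cN_I$ appears in Table~\ref{tab_orbits}. This finishes the proof of Theorem~\ref{thm_compact}.

\subsection{The symplectic case}

For $n=3$, a nilpotent element has rank at most $4$ unless it is regular. So all $I\ne\{1,2,3\}$ occur.

Let $n\ge4$. By \S\,\ref{sect_sp}, the subsets of $\{1,2\}$ and the set $\{n\}$ occur, and so does $\{3\}$ when $n=4$.

Suppose that $n=4$. The orbits in Cases~2.1, 2.2, and~2.3 have dimension at most $24$. Every set $I$ not yet listed contains $\{1,4\}$ or $\{2,4\}$, or properly contains $\{3\}$. As $\dim X_{1,4}=13$, $\dim X_{2,4}=14$, and $\dim X_3=12$, in each case $\dim\cN_I>24$.

Suppose that $n\ge5$ and $I$ is not yet listed. If $I$ contains an index $k$ with $3\le k\le n-1$, then $\overline{\cN_I}$ contains the element $y_0$ from~\eqref{eqn_y0}. Otherwise $I\supsetneq\{n\}$, and $\overline{\cN_I}$ properly contains $\overline{\cN_n}$, the set of all elements with square zero. In both situations the elements of $\cN_I$ have nonzero square and rank at least $5$, so $I$ does not occur.

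\subsection{The exceptional cases}

For $\mathsf G_2$, $\mathsf F_4$, and $\mathsf E_6$, the conditions read $\dim X_I\le5$, $20$, and $25$, respectively. Equivalently, the Levi subgroup of $P_I$ must have at least $1$, $4$, and $11$ positive roots. The possible types of its derived subgroup are then as follows:
\begin{itemize}
\item for $\mathsf G_2$: $\mathsf A_1$, with $I=\{1\}$ or $\{2\}$;
\item for $\mathsf F_4$: $\mathsf C_3$, $\mathsf B_3$, $\mathsf A_2+\mathsf A_1$, $\mathsf B_2$, with $|I|=1$ or $I=\{1,4\}$;
\item for $\mathsf E_6$: $\mathsf D_5$, $\mathsf A_5$, $\mathsf A_4+\mathsf A_1$, $\mathsf D_4$, with $I=\{1\}$, $\{6\}$, $\{2\}$, $\{3\}$, $\{5\}$, or $\{1,6\}$.
\end{itemize}

For $\mathsf E_7$, the only flag varieties of positive dimension at most $35$ are $X_7$ and $X_1$. The orbit $\cN_7=(3\mathsf A_1)''$ is spherical, whereas $\cN_1=\mathsf A_2$ is not. For $\mathsf E_8$, the only flag variety of positive dimension at most $64$ is $X_8$, and $\cN_8=\mathsf A_2$ is not spherical.

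\end{document}
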